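# Kolmogorov widths of intersections of mixed-norm balls for arbitrary target exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the Kolmogorov $n$-widths, $1\le n\le mk/2$, of an arbitrary intersection of mixed-norm balls in $\ell_{q,\sigma}^{m,k}$, for all $1\le q,\sigma\le\infty$. For finite exponents with $q\ge\min\{2,\sigma\}$ we find the exact order. In all other cases we find it up to a power of $\log(mk)$. Vasil'eva proved that for $2\le q,\sigma<\infty$ the problem reduces to the width of a single ball. We determine exactly for which finite exponents this reduction holds, for norms with any number of levels. We also treat arbitrary convex bodies that have the symmetries of a mixed norm.

## 1. Introduction

### Notation

Let $\mathbf k=(k_1,\dots,k_d)$ and $N=k_1\cdots k_d$. Index the coordinates of $\mathbb R^N$ by $[k_1]\times\dots\times[k_d]$. For $\mathbf q\in[1,\infty]^d$, the norm $\|x\|_{\mathbf q}$ is obtained by taking the $\ell_{q_1}$-norm in the first index, then the $\ell_{q_2}$-norm in the second, and so on. The resulting space is $\ell_{\mathbf q}$, and its unit ball is $B_{\mathbf q}$. For $d=2$ we write $\mathbf k=(m,k)$ and $\mathbf q=(q,\sigma)$. The Kolmogorov width is
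$$d_n(K,\ell_{\mathbf q})=\inf_{\dim L\le n}\operatorname{dev}(K,L),\qquad \operatorname{dev}(K,L)=\sup_{x\in K}\inf_{y\in L}\|x-y\|_{\mathbf q}.$$

We write $q'$ for the conjugate exponent and put $\hat q=\min\{q,2\}$. These operations act on vectors coordinatewise, and $\mathbf r^{1/\mathbf q}=\prod_s r_s^{1/q_s}$. Unless stated otherwise,
$$1\le n\le N/2,\qquad \delta=n/N,\qquad \Lambda=3+\ln N .$$
Positive constants $c,C$ depend only on their subscripts and may change from line to line.

Our main object is an arbitrary intersection
$$M=\bigcap_\alpha \nu_\alpha B_{\mathbf p_\alpha},\qquad \mathbf p_\alpha\in[1,\infty]^d,\quad \inf_\alpha\nu_\alpha>0. \tag{1}$$
Call $\nu B_{\mathbf p}$ an *interpolated ball* if $(\ln\nu,1/\mathbf p)$ lies in the convex hull of the points $(\ln\nu_\alpha,1/\mathbf p_\alpha)$. Such a ball contains $M$ by Hölder's inequality. We say that the *reduction principle* holds for $\mathbf q$ if
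$$d_n(M,\ell_{\mathbf q})\asymp_{\mathbf q}\inf\{d_n(\mathcal B,\ell_{\mathbf q}):\ \mathcal B\text{ an interpolated ball}\}$$
uniformly in $\mathbf k$, $n$ and the family of balls.

### Previous results

Vasil'eva [1] proved the reduction principle, with five explicit candidates for the best ball, for two balls with $d=2$, $2\le q,\sigma<\infty$ and $\mathbf p_\alpha\le\mathbf q$. She extended it to arbitrary families in [2], and to every $d$ and $\mathbf q\in[2,\infty)^d$ in [3].

The order of $d_n(M,\ell_{\mathbf q})$ is also known when $q_1=\dots=q_d\le2$ [4]. In that case Malykhin and Ryutin [6] proved $d_n\asymp d_0$ for every unconditional set that is invariant under a transitive group of permutations. For $d=1$, balls of symmetric spaces were studied in [8].

For other targets, the results I know concern a single ball with restricted parameters; see the survey in [7]. Malykhin and Ryutin proved $d_{N/2}(B_{1,\infty},\ell_{2,1})\ge ck$ in [5]. In [7] they classified, for $d=2$, the single balls with $d_n\asymp d_0$. They found an "exceptional case", $q<\min\{p,\sigma\}$ and $\theta<\sigma\le2$, in which $B_{p,\theta}$ can be approximated with a power saving. They did not determine the order of the widths in that range.

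### New results

An *$s$-block* ($0\le s\le d$) is a set of coordinates obtained by fixing the last $d-s$ indices. It has $N_s=k_1\cdots k_s$ elements, with $N_0=1$. Let $G$ be the group of all signed permutations of the coordinates that map $s$-blocks to $s$-blocks for every $s$. An *invariant body* is a nonempty compact convex $G$-invariant set. Examples are the sets (1) and the balls of mixed Lorentz or Orlicz norms.

For an integer vector $\mathbf r$ with $1\le r_s\le k_s$, let $\mathbf 1_{\mathbf r}$ be the indicator of $[r_1]\times\dots\times[r_d]$. For an invariant body $K$ put
$$\kappa_K(\mathbf r)=\max\{\lambda\ge0:\lambda\mathbf 1_{\mathbf r}\in K\}.$$
In particular, $\kappa_M(\mathbf r)=\inf_\alpha\nu_\alpha\mathbf r^{-1/\mathbf p_\alpha}$.

Call $\mathbf q$ **regular** if $\hat q_1\ge\hat q_2\ge\dots\ge\hat q_d$. For $d=2$ this means $q\ge\min\{2,\sigma\}$. For regular $\mathbf q$ put
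$$t=\delta^{-1/2}\,\mathbf k^{1/\mathbf q-1/\hat{\mathbf q}},\qquad W(\mathbf r)=\min\{\mathbf r^{1/\mathbf q},\ t\,\mathbf r^{1/\hat{\mathbf q}}\}.$$
For $d=2$ and $q<\hat\sigma$ put instead
$$W(r,l)=\min\Big\{r^{1/q}l^{1/\sigma},\ k^{1/\sigma}\omega\Big(\frac{rlm}{n}\Big)\Big\},\qquad
\omega(T)=\begin{cases}T^{1/\hat\sigma},&T\le1,\\ T^{1/q},&1\le T\le m,\\ m^{1/q-1/2}T^{1/2},&T\ge m.\end{cases}\tag{2}$$
In both cases define
$$\Phi_n(K)=\max_{\mathbf r}\ \kappa_K(\mathbf r)\,W(\mathbf r).$$

**Theorem 1.** *Let $\mathbf q\in[1,\infty]^d$ be regular and let $\gamma=\min\{\max_sq_s,\Lambda\}$. For every intersection (1),*
$$c_d\,\Phi_n(M)\le d_n(M,\ell_{\mathbf q})\le\inf_{\mathcal B}d_n(\mathcal B,\ell_{\mathbf q})\le C_d\sqrt\gamma\,\Phi_n(M),$$
*where $\mathcal B$ runs over the interpolated balls.*

**Theorem 2.** *Let $\mathbf q\in(1,\infty)^d$ be regular. For every invariant body $K$,*
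$$d_n(K,\ell_{\mathbf q})\asymp_{\mathbf q}\ \max_{x\in K}\ \min_{x=u+v}\big(\|u\|_{\mathbf q}+t\|v\|_{\hat{\mathbf q}}\big).$$

**Theorem 3.** *Let $d=2$, $1\le q<\min\{2,\sigma\}$ and $\sigma\le\infty$. For every invariant body $K$,*
$$\frac{c}{\min\{q',\Lambda\}}\,\Phi_n(K)\le d_n(K,\ell_{q,\sigma})\le C\Lambda^4\,\Phi_n(K).$$

**Theorem 4.** *Let $q,\sigma$ be as in Theorem 3 and put $\varepsilon=1/q-1/\hat\sigma>0$. Let $k\ge4$ be even, $n=N/2$, and $M=B_{\infty,1}\cap kB_{1,1}$.*

*(a) If $m=k^2$, then every ball $\mathcal B=\nu B_{p,\theta}$ containing $M$ satisfies*
$$d_n(\mathcal B,\ell_{q,\sigma})\ge cN^{\varepsilon/6}\Lambda^{-5}\,d_n(M,\ell_{q,\sigma}).$$

*(b) If $m=3\cdot8^kk^9$, then $d_n(M,\ell_{q,\sigma})\ge c\Lambda^{\varepsilon}\,\Phi_n(M)$.*

**Corollary.** *For $\mathbf q\in[1,\infty)^d$, the reduction principle holds if and only if $\mathbf q$ is regular.*

Sufficiency is Theorem 1. If $\mathbf q$ is not regular, then $q_s<\hat q_{s+1}$ for some $s$. Take $k_j=1$ for $j\ne s,s+1$ and apply Theorem 4(a).

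Theorem 1 covers all the targets of [1–4]. For $d=2$ it adds the exact order in the ranges $1\le\sigma<2\le q<\infty$ and $1\le\sigma<q<2$. For example, if $1\le\sigma\le2<q<\infty$, then for all $p,\theta$ it gives
$$d_n(B_{p,\theta},\ell_{q,\sigma})\asymp_q m^{(1/q-1/p)_+}k^{(1/\sigma-1/\theta)_+}\min\{1,(k/n)^{1/2}m^{1/q}\}^{\lambda},\qquad \lambda=\min\Big\{1,\frac{(1/p-1/q)_+}{1/2-1/q}\Big\}.$$

Theorem 2 goes beyond intersections of balls, also in the range of [1–3]. Theorem 3 covers all remaining two-level targets, including the exceptional case of [7]. By Theorem 4(b), its upper bound needs a logarithmic factor for every such pair $(q,\sigma)$.

I do not determine the optimal logarithmic factors for irregular or infinite exponents. Irregular targets with $d\ge3$ are treated only in the Corollary.

### Standard tools

We use the duality formula
$$\operatorname{dev}(K,L)=\sup\{\langle x,z\rangle:\ x\in K,\ z\in L^\perp,\ \|z\|_{\mathbf q'}\le1\}.$$
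By Hölder's inequality, $\|x\|_{\mathbf p}$ is log-convex in $1/\mathbf p$, and $\|x\|_{\mathbf q}\le\mathbf k^{(1/\mathbf q-1/\mathbf p)_+}\|x\|_{\mathbf p}$. We also use the following results.

* **Pajor–Tomczak-Jaegermann [9].** For any norm $X$ on $\mathbb R^N$ and any integer $n\ge1$, $d_n(B_2^N,X)\le Cn^{-1/2}\,\mathbb E\|\xi\|_X$, where $\xi$ is a standard Gaussian vector.
* **Gaussian correlation inequality (Royen [10]).** The standard Gaussian measure of a finite intersection of closed origin-symmetric convex sets is at least the product of their measures.
* **Khintchine's inequality.** For Euclidean vectors $v_i$, independent random signs and $b\ge2$, $\mathbb E\|\sum\pm v_i\|_2^b\le b^{b/2}(\sum\|v_i\|_2^2)^{b/2}$.
* **Rosenthal's inequality.** For independent $\xi_j\ge0$ and $p\ge1$, $\mathbb E(\sum\xi_j)^p\le C_p[(\sum\mathbb E\xi_j)^p+\sum\mathbb E\xi_j^p]$.
* **Riesz–Thorin theorem for mixed norms [11].** The norm of a linear map between complex mixed-norm spaces is log-convex in the reciprocal exponents.
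* **Minimax theorem.** For a function affine in each variable on a product of two finite-dimensional convex sets, one of them compact, $\inf\sup=\sup\inf$.

## 2. Upper bounds for regular targets

Let $\mathbf q$ be arbitrary, and let $\gamma$ be as in Theorem 1. For $b\ge\max_s q_s$, including $b=\infty$, we have $\|\xi\|_{\mathbf q}\le\mathbf k^{1/\mathbf q}N^{-1/b}\|\xi\|_b$. Hence a standard Gaussian vector satisfies $\mathbb E\|\xi\|_{\mathbf q}\le C\sqrt\gamma\,\mathbf k^{1/\mathbf q}$. By [9] and duality, for every real $n>0$ there is a subspace $L$ with $\dim L\le n$ and
$$\|z\|_2\le C\sqrt{\gamma/n}\ \mathbf k^{1/\mathbf q}\|z\|_{\mathbf q'}\qquad(z\in L^\perp).\tag{3}$$
For $n<1$ this holds with $L=0$, because $\|z\|_1\le\mathbf k^{1/\mathbf q}\|z\|_{\mathbf q'}$.

Now let $\mathbf q$ be regular. The indices $s$ with $q_s\ge2$ form an initial segment $1,\dots,j$. Apply (3) inside each $j$-block, with $\delta N_j$ in place of $n$, and take the direct sum of the subspaces. This gives $L$ with $\dim L\le n$ and
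$$\|z\|_{\hat{\mathbf q}'}\le C\sqrt\gamma\,t\,\|z\|_{\mathbf q'}\qquad(z\in L^\perp).\tag{4}$$
If $j=0$, then $\hat{\mathbf q}=\mathbf q$ and $t\ge1$, so (4) is trivial. The upper bound in Theorem 2 follows from (4) by duality.

For Theorem 1, let $\lambda\in[0,1]$ and $1/\mathbf q_\lambda=(1-\lambda)/\mathbf q+\lambda/\hat{\mathbf q}$. By (4) and log-convexity, $\|z\|_{\mathbf q_\lambda'}\le C\sqrt\gamma\,t^\lambda\|z\|_{\mathbf q'}$ on $L^\perp$. Therefore
$$d_n(\nu B_{\mathbf p},\ell_{\mathbf q})\le C\sqrt\gamma\,\nu t^\lambda\mathbf k^{(1/\mathbf q_\lambda-1/\mathbf p)_+}
=C\sqrt\gamma\max_{\mathbf r\in\prod[1,k_s]}\nu t^\lambda\mathbf r^{1/\mathbf q_\lambda-1/\mathbf p}.$$
The logarithm of the expression under the maximum is affine in $(\ln r_s)_s$, and it is affine in $(\ln\nu,1/\mathbf p,\lambda)$. Take the infimum over interpolated balls and over $\lambda$. The minimax theorem gives
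$$\inf_{\mathcal B}d_n(\mathcal B,\ell_{\mathbf q})\le C\sqrt\gamma\sup_{\mathbf r\in\prod[1,k_s]}\Big(\inf_\alpha\nu_\alpha\mathbf r^{-1/\mathbf p_\alpha}\Big)W(\mathbf r).$$
Rounding each $r_s$ down to an integer loses a factor of at most $2^d$. This proves the upper bounds in Theorem 1.

## 3. Reweighting, averaging, and the proof of Theorem 2

In Sections 3–5 we fix a subspace $L$ with $\dim L\le n$ and bound its deviation from below. Put $\beta=3\delta/2\le3/4$. The first lemma is a variant of the leverage-score reweighting of Cohen et al. [12].

**Lemma 1.** *There are a diagonal matrix $D$ and a symmetric matrix $H$, with $0\preceq D\preceq I$ and $0\preceq H\preceq I$, such that*

* *the range of $D(I-H)$ lies in $L^\perp$;*
* *$\operatorname{tr}H\le n$, and $H_{ii}\le\beta$ for all $i$;*
* *the set $\Omega=\{i:D_{ii}=1\}$ has at least $N/3$ elements.*

*Proof.* Let the rows of an $n\times N$ matrix $U$ span $L$, and let $\eta>0$. For $y\in(-\infty,0]^N$ put
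$$D=\operatorname{diag}(e^{y_i/2}),\qquad V=UD,\qquad H=V^T(\eta I+VV^T)^{-1}V.$$
Then $0\preceq H\preceq I$ and $\operatorname{tr}H\le n$.

The function $\beta\sum y_i-\ln\det(\eta I+VV^T)$ is at most $\beta\sum y_i-n\ln\eta$, so it attains its maximum on $(-\infty,0]^N$. Its $i$-th partial derivative is $\beta-H_{ii}$. At a maximum point, therefore, $H_{ii}\le\beta$, with equality whenever $y_i<0$. Hence at most $n/\beta=2N/3$ of the $y_i$ are negative.

Finally, $UD(I-H)=\eta(\eta I+VV^T)^{-1}V$ has operator norm at most $\sqrt\eta$. Let $\eta\to0$ along a sequence for which $D$ and $H$ converge. ∎

Since $H^2\preceq H$ and $\beta\le 3/4$, we have
$$\sum_hH_{hi}^2\le\beta\quad\text{for all }i,\qquad \operatorname{tr}D(I-H)\ge N/12.\tag{5}$$
Note also that $D$ is a contraction in every mixed norm.

The next step is the averaging method of Gluskin, in the dual form used in [6]. Let $g$ be uniformly distributed on $G$. This group contains all sign changes and is transitive on the coordinates. Hence $\mathbb E\langle gx,\Psi gz\rangle=N^{-1}(\operatorname{tr}\Psi)\langle x,z\rangle$ for every matrix $\Psi$. If the range of $\Psi$ lies in $L^\perp$ and $x$ belongs to an invariant body $K$, it follows that
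$$\frac{\operatorname{tr}\Psi}{N}\langle x,z\rangle\le\operatorname{dev}(K,L)\ \mathbb E\|\Psi gz\|_{\mathbf q'}\qquad(z\in\mathbb R^N).\tag{6}$$

**Lemma 2.** *If $2\le a_1\le\dots\le a_d=b<\infty$, then $(\mathbb E\|Hgz\|_{\mathbf a}^b)^{1/b}\le C_b\sqrt\beta\,\|z\|_{\mathbf a}$ for all $z$.*

*Proof.* Apply the Riesz–Thorin theorem to the map $z\mapsto(Hgz)_{g\in G}$ from $\ell_{\mathbf a}$ to $L_b(G;\ell_{\mathbf a})$. Complexification costs at most a factor $2$. It therefore suffices to treat $\mathbf a=(2,\dots,2,b,\dots,b)$ with $s$ twos, $0\le s<d$. In this case $\|z\|_{\mathbf a}^b=\sum_B\|z|_B\|_2^b$, where $B$ runs over the $s$-blocks.

Put $y=gz$ and condition on the permutation of the $s$-blocks induced by $g$. The restrictions $y|_{B'}$ to the $s$-blocks are then independent. The numbers $w_{B'}=\|y|_{B'}\|_2^2$ are fixed, and $\mathbb Ey_i^2=w_{B'}/N_s$ for $i\in B'$. Set
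$$\xi_{BB'}=\beta^{-1}\sum_{h\in B,\ i\in B'}H_{hi}^2y_i^2,\qquad S_{BB'}=(\beta N_s)^{-1}\sum_{h\in B,\ i\in B'}H_{hi}^2.$$
Then $\mathbb E\xi_{BB'}=S_{BB'}w_{B'}$. By (5), $\sum_B\xi_{BB'}\le w_{B'}$, and all row and column sums of $S$ are at most $1$. In particular, $S$ is a contraction in $\ell_p$ for $p=b/2$.

Apply Khintchine's inequality to the signs, and then Rosenthal's inequality:
$$\beta^{-p}\,\mathbb E\|Hy\|_{\mathbf a}^b\le C_b\sum_B\mathbb E\Big(\sum_{B'}\xi_{BB'}\Big)^p
\le C_b\Big(\|Sw\|_p^p+\mathbb E\sum_{B'}\sum_B\xi_{BB'}^p\Big)\le C_b\|w\|_p^p .$$
Since $\|w\|_p^p=\|z\|_{\mathbf a}^b$, the lemma follows. ∎

For regular $\mathbf q$ we have $2\le\hat q_1'\le\dots\le\hat q_d'$. Also $\|v\|_{\mathbf q'}\le\mathbf k^{1/\hat{\mathbf q}-1/\mathbf q}\|v\|_{\hat{\mathbf q}'}$ for all $v$. Hence
$$\|D(I-H)u\|_{\mathbf q'}\le\|u\|_{\mathbf q'}+\frac{1}{t\sqrt\delta}\|Hu\|_{\hat{\mathbf q}'}.\tag{7}$$

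**Lower bound in Theorem 2.** The dual of the norm $\min_{x=u+v}(\|u\|_{\mathbf q}+t\|v\|_{\hat{\mathbf q}})$ is $\max\{\|z\|_{\mathbf q'},t^{-1}\|z\|_{\hat{\mathbf q}'}\}$. Given $x\in K$, choose a norming functional $z$ of dual norm $1$. By (7) and Lemma 2, $\mathbb E\|D(I-H)gz\|_{\mathbf q'}\le C_{\mathbf q}$. Now apply (5) and (6) with $\Psi=D(I-H)$. ∎

## 4. The lower bound in Theorem 1

The constant in Lemma 2 grows with $b$. To include exponents $q_s=1$ and obtain uniform constants, we choose the support of the test vector by rounding and its values by Gaussian correlation. Gaussian correlation was used for a related purpose in [5]. The rounding argument is that of Beck and Fiala [13].

**Lemma 3.** *Let $(a_{ji})$ be a nonnegative matrix whose column sums are at most $\tau$, where $\tau>0$. Let $w_i\ge0$ and $\rho\in[0,1]$. There is a set $J$ of columns such that*
$$\sum_{i\in J}w_i\ge\rho\sum_iw_i,\qquad \sum_{i\in J}a_{ji}\le\rho\sum_ia_{ji}+\tau\quad\text{for all }j.$$

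*Proof.* Start from $x_i=\rho$. Call column $i$ free if $0<x_i<1$. Call a row active if the sum of its entries in the free columns exceeds $\tau$.

While free columns exist, they outnumber the active rows. So there is a nonzero direction, supported on the free columns, that preserves $\sum_ia_{ji}x_i$ for all active rows. Choose its sign so that $\sum w_ix_i$ does not decrease, and move until another variable reaches $0$ or $1$.

The process ends at the indicator of a set $J$. Once a row is inactive, its value can increase by at most $\tau$ in total. ∎

**Lemma 4.** *Fix $\mathbf r$ and put $R_s=r_1\cdots r_s$, $R_0=1$. There is a vector $u$ supported in $\Omega$ such that*

1. $\langle(I-H)u,u\rangle\ge c_dR_d$;
2. $\|u\|_{\mathbf p}\le C_d\,\mathbf r^{1/\mathbf p}$ *for all* $\mathbf p\in[1,\infty]^d$;
3. $\|Hu\|_{\mathbf a}\le C_d\sqrt\beta\,\mathbf r^{1/\mathbf a}$ *whenever* $2\le a_1\le\dots\le a_d\le\infty$.

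*Proof. Step 1: the support.* For sets of coordinates $A,B$ put
$$\psi(B,A)=|B\cap A|+\beta^{-1}\sum_{h\in B,\ i\in A}H_{hi}^2 .$$
This function is additive in each argument. By (5), $\psi(B,A)\le2\min\{|A|,|B|\}$.

Let $\Gamma_0=2$ and $\Gamma_s=(2d+1)\Gamma_{s-1}+1$. We construct sets $\Omega=A_0\supset A_1\supset\dots\supset A_d$ such that:

* (i) $|A_s|\ge(R_s/N_s)|\Omega|$;
* (ii) $\psi(B,A_s)\le\Gamma_s(R_s/N_s)|B|$ for every $j$-block $B$ with $j\ge s$;
* (iii) if $s\ge1$, each $s$-block contains at most $\Gamma_sr_s$ of the $(s-1)$-blocks that meet $A_s$.

These conditions hold for $s=0$. Given $A_{s-1}$, apply Lemma 3 with $\rho=r_s/k_s$. The columns are the $(s-1)$-blocks $B'$, with weights $|A_{s-1}\cap B'|$. There are two kinds of rows:

* for each $j$-block $B$ with $j\ge s$, a row with entries $\psi(B,A_{s-1}\cap B')$;
* for each $s$-block $B$, a row with entry $R_{s-1}$ if $B'\subset B$, and $0$ otherwise.

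By (ii), $|A_{s-1}\cap B'|\le\Gamma_{s-1}R_{s-1}$. So the column sums are at most $\tau=(2d\Gamma_{s-1}+1)R_{s-1}$.

Let $A_s$ be the part of $A_{s-1}$ lying in the selected blocks. The weights give (i). The rows of the first kind give (ii), because $R_{s-1}\le(R_s/N_s)|B|$. The rows of the second kind show that at most $r_s+\tau/R_{s-1}$ blocks are selected in each $s$-block, which gives (iii).

Put $A=A_d$. Then $|A|\ge R_d/3$.

*Step 2: the values.* Let $u$ be a standard Gaussian vector in $\mathbb R^A\subset\mathbb R^N$. Consider the symmetric convex conditions
$$|u_i|\le1\quad(i\in A),\qquad \|(Hu)|_B\|_2^2\le2\Gamma_d\beta R_s\quad(B\text{ an $s$-block},\ 0\le s\le d).\tag{8}$$
By (ii), $\mathbb E\|(Hu)|_B\|_2^2\le\Gamma_d\beta R_s$ for each $s$-block $B$. By (5), the sum of these expectations over all $s$-blocks is at most $\beta|A|$.

By Markov's inequality, the condition for $B$ fails with probability $\pi_B\le1/2$, and $\sum_B\pi_B\le(d+1)|A|/2$, where the sum is over blocks of all levels. We have $1-\pi_B\ge e^{-2\pi_B}$ and $\mathbb P(|u_i|\le1)\ge e^{-1}$. By the Gaussian correlation inequality, all of (8) holds with probability at least $e^{-(d+2)|A|}$.

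The compression of $I-H$ to $\mathbb R^A$ has eigenvalues $\lambda_i\in[0,1]$ with $\sum\lambda_i\ge|A|/4$. For $\theta>0$ we have $1+2\theta\lambda_i\ge(1+2\theta)^{\lambda_i}$. The exponential Markov inequality gives
$$\mathbb P\big(\langle(I-H)u,u\rangle\le|A|/\theta\big)\le e^{|A|}\prod_i(1+2\theta\lambda_i)^{-1/2}\le e^{|A|}(1+2\theta)^{-|A|/8}.$$
For $\theta=e^{8(d+3)}$ this is smaller than $e^{-(d+2)|A|}$. Hence some $u$ satisfies both (8) and assertion 1.

Assertion 2 follows from $\|u\|_\infty\le1$ and (iii). Condition (8) gives assertion 3 for the $d+1$ vectors $\mathbf a=(2,\dots,2,\infty,\dots,\infty)$. Every admissible $1/\mathbf a$ is a convex combination of their reciprocals, so log-convexity gives the general case. ∎

**End of the proof of Theorem 1.** By assertion 2, $x=\kappa_M(\mathbf r)u/C_d$ belongs to $M$. Put $z=D(I-H)u\in L^\perp$. Since $Du=u$, assertion 1 gives $\langle x,z\rangle\ge c_d\kappa_M(\mathbf r)R_d$. By (7) and assertions 2 and 3,
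$$\|z\|_{\mathbf q'}\le C_d\big(\mathbf r^{1/\mathbf q'}+t^{-1}\mathbf r^{1/\hat{\mathbf q}'}\big)\le 2C_dR_d/W(\mathbf r).$$
Thus $\operatorname{dev}(M,L)\ge c_d\kappa_M(\mathbf r)W(\mathbf r)$ for every $\mathbf r$ and $L$. ∎

## 5. The lower bound in Theorem 3

From now on $d=2$, and "block" means one of the $k$ blocks of size $m$. Let $P_j$ be the coordinate projection onto block $j$.

With $W$ given by (2), we shall prove
$$\operatorname{dev}(K,L)\ge (c/q')\,\kappa_K(r,l)W(r,l)\qquad\text{whenever }1<q\le\hat\sigma.\tag{9}$$
This suffices. Indeed, if $q'>\Lambda$, replace $q$ by the number $\tilde q$ with $\tilde q'=\Lambda$, and replace $\sigma$ by $\max\{\sigma,\tilde q\}$. The reciprocal exponents change by at most $1/\Lambda$. Since $N^{-1}\le rlm/n\le N^2$, both the norm and $W$ change by absolutely bounded factors.

Put $a=q'$ and $b=\sigma'$, so that $\max\{2,b\}=\hat\sigma'\le a<\infty$. Let $\Pi_j$ be the spectral projection of $P_jHP_j$ corresponding to the eigenvalues greater than $24\delta$, and let $\Pi=\sum_j\Pi_j$. Since $\operatorname{tr}H\le n$, the orthogonal projection $\Pi$ has rank at most $N/24$. By (5), the matrix $\Psi=D(I-H)(I-\Pi)$ therefore has trace at least $N/24$.

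Put $u=g\mathbf 1_{(r,l)}$ and $F=H(I-\Pi)$. Inequality (6) gives
$$\frac{rl}{24}\kappa_K(r,l)\le\operatorname{dev}(K,L)\,\big(\mathbb E\|(I-\Pi)u\|_{a,b}+\mathbb E\|Fu\|_{a,b}\big).\tag{10}$$

*The first term.* Condition on the support of $u$. The vector $(I-\Pi)u$ is supported in $l$ blocks. In each of them, its coordinates are sums with random signs whose variances are at most $1$ and add up to at most $r$. By Khintchine's inequality, $\mathbb E\|P_j(I-\Pi)u\|_a^a\le a^{a/2}r$. Since $b\le a$,
$$\mathbb E\|(I-\Pi)u\|_{a,b}\le\sqrt a\,r^{1/a}l^{1/b}.\tag{11}$$

*The second term.* Let $f=(I-\Pi)He_h$ be the $h$-th row of $F$. Then $\|f\|_2^2\le\beta$. By the definition of $\Pi_j$,
$$\|P_jf\|_2^2\le\|(P_j-\Pi_j)H^{1/2}\|^2\,\|H^{1/2}e_h\|_2^2\le24\delta\beta=36\delta^2=:\eta .$$
Given the support of $u$, the variance of $(Fu)_h$ is
$$V=\sum_{i\in\operatorname{supp}u}f_i^2=\sum_{j\in J}\xi_j.$$
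Here $J$ is a uniformly random $l$-subset of $[k]$, and $\xi_j\in[0,\eta]$ is the sum of $f_i^2$ over a uniformly random $r$-subset of block $j$. All these choices are independent. With $T=rlm/n$,
$$\mu:=\mathbb EV\le\beta rl/N=\tfrac32\delta^2T/m .$$

Conditionally on $j\in J$, the variable $V-\xi_j$ is independent of $\xi_j$. It is also stochastically dominated by the unconditioned $V$. Indeed, a uniform $(l-1)$-subset of $[k]\setminus\{j\}$ is obtained from a uniform $l$-subset of $[k]$ by deleting $j$ if it is present, and a random element otherwise. So for $p\ge1$,
$$\mathbb EV^p=\sum_j\mathbb E\big[1_{j\in J}\,\xi_jV^{p-1}\big]\le\mu\,\mathbb E(\eta+V)^{p-1}\le\mu(p\eta)^{p-1}+e\mu(\mathbb EV^p)^{1-1/p}.$$
The last step separates the cases $V\le(p-1)\eta$ and $V>(p-1)\eta$. Consequently
$$\mathbb EV^p\le\max\{2\mu(p\eta)^{p-1},(2e\mu)^p\}\le(Cp\delta^2)^p\max\{T/m,(T/m)^p\}.$$

Let $\varrho\in[\hat\sigma',a]$ and $p=\varrho/2$. Apply Khintchine's inequality and sum over the $N$ rows of $F$:
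$$\mathbb E\|Fu\|_{a,b}\le k^{1/b-1/\varrho}\,\mathbb E\|Fu\|_\varrho\le Ca\,\delta k^{1/b}\max\{T^{1/\varrho},\ m^{1/\varrho-1/2}T^{1/2}\}.$$
Take $\varrho=\hat\sigma'$ if $T\le1$, and $\varrho=a$ otherwise. Then the maximum equals $T/\omega(T)$. Since $\delta kT=rl$, we get
$$\mathbb E\|Fu\|_{a,b}\le\frac{Ca\,rl}{k^{1/\sigma}\omega(T)}.$$
Together with (10) and (11), this proves (9). ∎

## 6. The upper bound in Theorem 3

The idea of spreading the error over many blocks comes from [7], where it is carried out with combinatorial designs. We use sparse random $0$–$1$ vectors, as in sparse recovery [14], together with an adaptive selection of these vectors.

Let $z_s^*$ denote the $s$-th largest of the numbers $|z_i|$. Note that $\omega$ is increasing and that $\omega(\lambda T)\le\lambda\omega(T)$ for $\lambda\ge1$.

**Lemma 5.** *For every integer $s\in[1,N]$ and every real $n>0$ there is a subspace $L$ with $\dim L\le n$ such that*
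$$s\,z_s^*\le C\Lambda\,k^{1/\sigma}\omega(sm/n)\,\|z\|_{q',\sigma'}\qquad(z\in L^\perp).$$

*Proof.* If $n\ge1$, we may assume that $n$ is an integer. Put $T=sm/n$. Let $\chi=T^{-1/2}$ if $\sigma>2$ and $T<1$, and let $\chi=1$ otherwise. Put $\Delta=64\Lambda\chi$.

*Case 1: $n<2s\Delta$, that is, $m<128\Lambda\chi T$.* The subspace from (3) gives
$$sz_s^*\le\sqrt s\,\|z\|_2\le C\sqrt\Lambda\,k^{1/\sigma}m^{1/q-1/2}T^{1/2}\|z\|_{q',\sigma'}.$$
It remains to check that $m^{1/q-1/2}T^{1/2}\le\sqrt{128\Lambda}\,\omega(T)$. This is clear if $T\ge m$. If $T<m$ and $\chi=1$, use $m<128\Lambda T$ and $T^{1/q}\le\omega(T)$. If $\chi>1$, use $m<128\Lambda$ and $\omega(T)=T^{1/2}$.

*Case 2: $n\ge2s\Delta$.* Here $T\le m$. Put $\rho=\Delta/n\le1/(2s)$ and $\tau=\lceil s\Delta/8\rceil$. Let $Z_1,\dots,Z_n\in\{0,1\}^N$ have independent entries, each equal to $1$ with probability $\rho$. Let $L$ be their span.

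Fix a set $A$ of $s$ coordinates. Let $Z_j^0$ be $Z_j$ with its entries in $A$ replaced by zeros. Define the deterministic functions
$$f_i(y)=\mathbb E\|y+2Y_1+\dots+2Y_i\|_{q,\sigma}\qquad(i\ge0),$$
where $Y_1,Y_2,\dots$ are independent copies of $Z_1^0$. These functions are convex, and they are coordinatewise nondecreasing on the nonnegative orthant.

Start with $y=0$ and $i=\tau$. Examine $Z_1,\dots,Z_n$ in order, stopping when $i=0$. *Accept* $Z_j$ if both of the following hold:

* $Z_j$ has exactly one nonzero entry in $A$;
* $f_{i-1}(y+Z_j^0)\le f_i(y)$.

On acceptance, replace $y$ by $y+Z_j^0$ and $i$ by $i-1$.

Given the past, the two conditions are independent. The first has probability $s\rho(1-\rho)^{s-1}\ge s\rho/2$. For the second, the increment $f_{i-1}(y+Z_j^0)-f_{i-1}(y)$ is nonnegative. By convexity, its mean is at most
$$\tfrac12\,\mathbb E\big[f_{i-1}(y+2Z_j^0)-f_{i-1}(y)\big]=\tfrac12\big(f_i(y)-f_{i-1}(y)\big).$$
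By Markov's inequality, the second condition has probability at least $1/2$.

Thus each examined vector is accepted with conditional probability at least $s\rho/4$. By Chernoff's bound, the probability that fewer than $\tau$ vectors are accepted is at most
$$\mathbb P\big(\mathrm{Bin}(n,s\rho/4)<s\Delta/8\big)\le e^{-s\Delta/32}<N^{-s}.$$
We may therefore fix $Z_1,\dots,Z_n$ so that $\tau$ vectors are accepted for every choice of $A$. The final vector $y$ satisfies
$$\|y\|_{q,\sigma}=f_0(y)\le f_\tau(0)\le2\,\mathbb E\|\xi\|_{q,\sigma},$$
where $\xi$ has independent $\mathrm{Bin}(\tau,\rho)$ coordinates.

Given $z\in L^\perp$, let $A$ consist of the positions of its $s$ largest entries in modulus. For each accepted $Z_j$, the relation $\langle Z_j,z\rangle=0$ gives $z_s^*\le\langle Z_j^0,|z|\rangle$. Summing over the accepted vectors,
$$8\Lambda\chi\,s\,z_s^*\le\tau z_s^*\le\langle y,|z|\rangle\le2\,\mathbb E\|\xi\|_{q,\sigma}\,\|z\|_{q',\sigma'}.\tag{12}$$

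It remains to estimate $\mathbb E\|\xi\|_{q,\sigma}$. Put $T_1=\chi^2T$, so that $T_1\le m$. Each coordinate of $\xi$ has mean $\tau\rho\le C\Lambda^2T_1/m$. A binomial variable $X$ of mean $\mu$ satisfies $\mathbb Ee^X\le e^{2\mu}$. So the maximum of at most $N$ such variables has expectation at most $\ln N+2\mu$. Hence
$$\mathbb E\|\xi\|_{\infty,\infty}\le C\Lambda^2,\qquad \mathbb E\|\xi\|_{1,\infty}\le C\Lambda^2\max\{1,T_1\},\qquad \mathbb E\|\xi\|_{1,1}\le C\Lambda^2kT_1 .$$
Apply log-convexity and Hölder's inequality with the weights $1-1/q$, $1/q-1/\sigma$ and $1/\sigma$:
$$\mathbb E\|\xi\|_{q,\sigma}\le C\Lambda^2k^{1/\sigma}\max\{T_1^{1/\sigma},T_1^{1/q}\}=C\Lambda^2k^{1/\sigma}\chi\,\omega(T).$$
Substituting this in (12) proves the lemma. ∎

**End of the proof of Theorem 3.** There are at most $2\Lambda$ powers of two in $[1,N]$. Apply Lemma 5 to each of them, with $n/(2\Lambda)$ in place of $n$. Let $L$ be the sum of the resulting subspaces, so that $\dim L\le n$. If $z\in L^\perp$ and $\|z\|_{q',\sigma'}\le1$, then
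$$sz_s^*\le C\Lambda^2k^{1/\sigma}\omega(sm/n)\qquad\text{for all powers of two }s\le N.$$

Fix such a $z$, and let $r\le m$ and $l\le k$ be powers of two. Let $\zeta_j(r)$ be the $r$-th largest modulus of an entry of $z$ in block $j$. Let $\zeta(r,l)$ be the $l$-th largest of the numbers $\zeta_j(r)$. There are $l$ blocks that each contain $r$ entries of modulus at least $\zeta(r,l)$. Therefore $\zeta(r,l)\le\min\{r^{-1/q'}l^{-1/\sigma'},z_{rl}^*\}$, and so
$$rl\,\zeta(r,l)\le C\Lambda^2W(r,l).$$

Rank the entries of each block by decreasing modulus. For each $r$, rank the blocks by decreasing $\zeta_j(r)$. Let $A_{r,l}$ consist of the positions with rank in $[r,2r)$ that lie in blocks with rank in $[l,2l)$. These at most $4\Lambda^2$ sets partition the coordinates, and $|z_i|\le\zeta(r,l)$ on $A_{r,l}$.

The set $A_{r,l}$ meets at most $l$ blocks, in at most $r$ points each. It follows that
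$$\sum_{i\in A_{r,l}}|x_i|\le rl\,\kappa_K(r,l)\qquad(x\in K).$$
To see this, use $G$ to move $A_{r,l}$ into the box $[r]\times[l]$ and to make $x$ nonnegative. Then average over the permutations in $G$ that preserve the box, and over the signs outside the box. The result is a multiple of $\mathbf 1_{(r,l)}$ that lies in $K$ and has the same sum over the box.

Summing over $r$ and $l$ gives $\langle x,z\rangle\le C\Lambda^4\Phi_n(K)$ for all $x\in K$. Duality completes the proof. ∎

## 7. Proof of Theorem 4

Here $\kappa_M(r,l)=l^{-1}\min\{1,k/r\}$ and $rlm/n=2rl/k$. Since $\omega(T)\le\max\{1,T\}$,
$$\Phi_n(M)\le2k^{1/\sigma}.\tag{13}$$

**(a)** Since $\mathbf 1_{(k,1)}\in M\subset\nu B_{p,\theta}$, we have $\nu\ge k^{1/p}$. Formula (2) gives $W(1,1)\ge k^{1/\sigma-1/\hat\sigma}$ and $W(k^2,1)\ge k^{1/\sigma+1/q}$. Hence
$$\Phi_n(\mathcal B)\ge\max\{k^{1/p}W(1,1),\ k^{-1/p}W(k^2,1)\}\ge\sqrt{W(1,1)W(k^2,1)}\ge k^{1/\sigma+\varepsilon/2}.$$
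Apply Theorem 3 to $\mathcal B$ and to $M$, and use (13) and $N=k^3$.

**(b)** Let $\dim L\le N/2$, and let $Q$ be the orthogonal projection onto $L^\perp$. In some block, the diagonal entries of $Q$ sum to at least $m/2$. That block contains at least $m/3=8^kk^9$ indices $i$ with $Q_{ii}\ge1/4$.

To each such $i$ assign the sequence $\big(\lceil k\|P_jQe_i\|_2^2\rceil\big)_{j=1}^k$. It consists of nonnegative integers with sum at most $2k$, so there are at most $\binom{3k}{k}\le8^k$ possibilities. Hence $k^9$ of the indices share one sequence, which we write as $(k\pi_j)_j$. For these indices $\|P_jQe_i\|_2^2\le\pi_j$. Moreover $\sum\pi_j\le2$, and each nonzero $\pi_j$ is at least $1/k$.

Put $S_i=\{h:|Q_{hi}|>k^{-2}\}$. For our indices, $i\in S_i$. Each row and each column of $Q$ has at most $k^4$ entries of modulus greater than $k^{-2}$. So each $S_i$ meets at most $k^8$ of these sets, itself included. We can therefore choose greedily a set $A$ of $k$ of the $k^9$ indices such that the sets $S_i$, $i\in A$, are disjoint.

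By averaging over signs, some vector $u=\sum_{i\in A}\pm e_i$ satisfies $\langle Qu,u\rangle\ge k/4$. Since $A$ lies in one block, $u\in M$. Put $z=Qu\in L^\perp$.

If $\pi_j=0$, then $P_jz=0$. Otherwise, the disjointness of the sets $S_i$ gives
$$\|P_jz\|_\infty\le\sqrt{\pi_j}+k\cdot k^{-2}\le2\sqrt{\pi_j}.$$
Thus $\|z\|_{\infty,2}\le3$. Also $\|z\|_{2,2}\le\sqrt k$. Log-convexity gives $\|z\|_{q',2}\le3k^{1/q'}$, and hence
$$\|z\|_{q',\sigma'}\le3k^{1/q'+1/\hat\sigma-1/\sigma}.$$
Therefore
$$\operatorname{dev}(M,L)\ge\frac{\langle u,z\rangle}{\|z\|_{q',\sigma'}}\ge\frac1{12}k^{1/\sigma+\varepsilon}.$$
Since $k\ge c\Lambda$, this and (13) prove (b). ∎
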